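# Nonlinear stability of plane pulses and shock waves in liquid with gas bubbles under three-dimensional perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plane waves in a viscous liquid with gas bubbles are studied under small three-dimensional perturbations in the whole space. For the Kudryashov–Sinelshchikov equation it is proved that every smooth plane pulse, of any amplitude and shape, is nonlinearly asymptotically stable at every positive viscosity. The same is proved for shock waves, including oscillating ones, with jumps up to four times the largest jump of a monotone shock. The assumption of weak nonlinearity is then removed. For a dilute mixture with the full Rayleigh equation, shocks of arbitrary strength are shown to be stable under an explicit condition on the viscosity.

## 1. Introduction.

A small admixture of gas bubbles makes a liquid compressible, dispersive and dissipative. A pressure disturbance in such a medium travels as a solitary pulse or as a shock wave, often with an oscillating tail. Weak plane waves of both kinds obey the Korteweg–de Vries–Burgers equation [1].

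Kudryashov and Sinelshchikov [2] allowed for slow dependence on two transverse coordinates and derived the equation
$$
(u_t+uu_x+u_{xxx}-\chi u_{xx})_x+\tfrac12(u_{yy}+u_{zz})=0, \tag{1}
$$
where $\chi$ measures the viscosity. They found an explicit shock for $\chi>0$. Building on [3], they also showed that the plane soliton is transversely stable for $\chi=0$ in the linear approximation. Its nonlinear stability for $\chi=0$ is known in two dimensions [4].

For $\chi>0$, a shock with limits $u_->u_+$ is characterized by the number $\nu=(u_--u_+)/(2\chi^2)$. It is monotone exactly when $\nu\le1/4$ [5]. Pego [6] proved one-dimensional stability of monotone shocks by estimating the antiderivative of the perturbation. Large one-dimensional perturbations have been treated for $\nu\le3.9$ with computer assistance [7], and for $\nu<1/2$ analytically [8].

In two dimensions, small perturbations were studied by Rajopadhye [9] for monotone shocks of a related system, and by Kojok [10] for the opposite sign of the transverse term. Recently large perturbations were treated in [11] for $\nu<1/2$, and in [12] for a related system with $\nu\le3.9$. Both of these works need transverse viscosity and a sufficiently narrow channel.

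Equation (1), however, has no transverse viscosity and is posed in the whole space. We know of no three-dimensional nonlinear stability theorem for its plane waves with $\chi>0$, or for shocks of finite strength in a bubbly liquid.

The purpose of this paper is to prove such theorems. Section 2 states the equations. Section 3 reduces nonlinear stability for (1) to one linear estimate. This estimate is proved in section 4 for all pulses and all $\chi>0$, and in section 5 for shocks with $\nu\le1$. Sections 6 and 7 treat shocks of arbitrary strength in a dilute mixture.

## 2. Equations for three-dimensional waves in liquid with gas bubbles.

Let $R_0$ and $P_0$ be the unperturbed bubble radius and mixture pressure, $\rho_l$ the density of the liquid, and $\varepsilon$ the unperturbed ratio of gas volume to liquid volume. We measure radius in $R_0$, pressure in $P_0$, time in $R_0\sqrt{\rho_l/P_0}$, length in $R_0/\sqrt\varepsilon$ and velocity in $\sqrt{\varepsilon P_0/\rho_l}$. With $v=R^3$, the system used in [2] becomes
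$$
v_t+\varepsilon\,\mathbf u\cdot\nabla v=(1+\varepsilon v)\operatorname{div}\mathbf u,\qquad
\mathbf u_t+\varepsilon\,\mathbf u\cdot\nabla\mathbf u+(1+\varepsilon v)\nabla p=0, \tag{2}
$$
$$
RR_{tt}+\tfrac32R_t^2+\mu\frac{R_t}{R}=g(v)-p,\qquad g(v)=(1+\sigma)v^{-n}-\sigma v^{-1/3}. \tag{3}
$$
Here $n\ge1$ is the polytropic exponent, $\sigma\ge0$ is the dimensionless surface tension and $\mu>0$ is the dimensionless viscosity.

We consider two limits of this system. Long weak waves lead to (1). A small gas content, $\varepsilon\to0$, leads to (3) together with
$$
v_t=\operatorname{div}\mathbf u,\qquad \mathbf u_t+\nabla p=0. \tag{4}
$$
This is the dilute model of [13] for an incompressible liquid. It does not restrict the amplitude or the direction of the waves.

Equation (1) is invariant under the change $x\to x+\mathbf k\cdot\mathbf y-\frac12|\mathbf k|^2t$, $\mathbf y\to\mathbf y-\mathbf kt$, where $\mathbf y=(y,z)$. Hence the results below also apply to the inclined plane waves of [2].

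Throughout, $\|\cdot\|$ is the $L^2$ norm. The positive constants $c$ and $C$ may depend on the wave and on the parameters.

## 3. Nonlinear stability from a linear estimate.

Let $U(t,x)$ be a smooth solution of $U_t+UU_x+U_{xxx}=\chi U_{xx}$ with $U,U_x,U_{xx}$ bounded for $t\ge0$. We put $u=U+V_x$. This form expresses the usual zero-mass constraint, which arises on integrating (1) in $x$. The function $u$ solves (1) if
$$
V_t+UV_x+V_{xxx}-\chi V_{xx}+\tfrac12\partial_x^{-1}\Delta_\perp V=f,\qquad f=-\tfrac12V_x^2, \tag{5}
$$
where $\Delta_\perp=\partial_y^2+\partial_z^2$.

We understand (5) through Duhamel's formula with the Fourier multiplier
$$
\exp\{t(i\xi^3-\chi\xi^2-i\kappa/\xi)\},\qquad \kappa=\tfrac12(k_y^2+k_z^2).
$$
Its modulus is $e^{-\chi\xi^2t}$. Therefore the linear problem with given $f$ is uniquely solvable, and the nonlocal term drops out of all unweighted energy identities.

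Suppose that for $f=0$ and every $t_0\ge0$
$$
\sup_{t\ge t_0}\|V(t)\|^2+\int_{t_0}^\infty\|V_x\|^2dt\le C\|V(t_0)\|^2. \tag{6}
$$
By Duhamel's formula and Minkowski's inequality, the norms $\|V\|_{L^\infty_tL^2}$ and $\|V_x\|_{L^2_tL^2}$ are then bounded by $C(\|V_0\|+\|f\|_{L^1_tL^2})$ for general $f$. The same estimate applies to $\Delta_\perp V$, since $U$ does not depend on $y,z$.

Next, the energy identity for $V_{xx}$ and the inequality $\|V_{xx}\|^2\le\|V_x\|\|V_{xxx}\|$ give
$$
\frac d{dt}\|V_{xx}\|^2+\chi\|V_{xxx}\|^2\le C\|V_x\|^2+2\|f_{xx}\|\|V_{xx}\|.
$$
These estimates bound $V$ in $L^\infty_tH^2$ and $V_x$ in $L^2_tH^2$. Finally,
$$
\frac d{dt}\|V_x\|_{H^2}^2\le\frac1{2\chi}\|f-UV_x\|_{H^2}^2. \tag{7}
$$

Put $\delta=\|V_0\|_{H^2}+\|\partial_xV_0\|_{H^2}$. We have obtained
$$
\mathcal N(V):=\|V\|_{L^\infty_tH^2}+\|V_x\|_{L^\infty_tH^2}+\|V_x\|_{L^2_tH^2}\le C\big(\delta+\|f\|_{L^1_tH^2}+\|f\|_{L^2_tH^2}\big).
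$$
Since $H^2(\mathbb R^3)$ is an algebra, both norms of a product $V_xW_x$ on the right are at most $C\mathcal N(V)\mathcal N(W)$. For small $\delta$ the contraction principle gives a global solution of (5) with $\mathcal N(V)\le C\delta$.

Uniqueness follows from the $L^2$ identity for a difference and Gronwall's inequality. The function $\|V_x\|_{H^2}^2$ and the right side of (7) are both integrable in time, so $\|V_x\|_{H^2}\to0$. This proves the following statement.

**Proposition 1.** *Let (6) hold and let $\delta$ be sufficiently small. Then (5) has a unique solution with $V,V_x\in C([0,\infty);H^2)$. The corresponding solution of (1) satisfies*
$$
\sup_{t\ge0}\|u-U\|_{H^2(\mathbb R^3)}\le C\delta,\qquad \lim_{t\to\infty}\|u-U\|_{H^2(\mathbb R^3)}=0.
$$

We call such a wave $U$ *asymptotically stable*. The convergence is in particular uniform in space.

## 4. Stability of plane pulses.

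Let $U(0,\cdot)$ be integrable and belong to every $H^i(\mathbb R)$. Soliton and multi-soliton profiles of any amplitude are examples. We use the theorem of Amick, Bona and Schonbek [14] that, for such data and with no smallness assumption,
$$
\|U(t)\|_{L^2(\mathbb R)}\le C(1+t)^{-1/4}. \tag{8}
$$

Put $Y_i=\|\partial_x^iU\|^2$. For $i\ge1$ we use the energy identity, the bound $\|\partial_x^i(U^2)\|\le C\|U\|_\infty\|\partial_x^iU\|$, and the Gagliardo–Nirenberg and Young inequalities. They give
$$
\frac{dY_i}{dt}+\chi Y_{i+1}\le CY_0^{2i+3},\qquad \frac{i+1}{1+t}Y_i\le\chi Y_{i+1}+\frac{CY_0}{(1+t)^{i+1}}.
$$
Hence $\frac d{dt}[(1+t)^{i+1}Y_i]\le C(1+t)^{-1/2}$, so that $Y_i\le C(1+t)^{-i-1/2}$ and
$$
\|\partial_x^iU\|_\infty\le C_0(1+t)^{-(i+1)/2},\qquad i=0,1,2. \tag{9}
$$

By the Fourier transform in $y,z$, it suffices to prove (6) for
$$
V_t+UV_x+V_{xxx}-\chi V_{xx}=\kappa\,\partial_x^{-1}V,\qquad x\in\mathbb R, \tag{10}
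$$
with a constant independent of $\kappa>0$. By density we may take smooth data. The basic identity is
$$
\frac12\frac d{dt}\|V\|^2+\chi\|V_x\|^2=\frac12\int U_x|V|^2dx. \tag{11}
$$
It gives (6) on any interval $[t',t'']$ with bounded ratio $(1+t'')/(1+t')$. But $U_x$ decays only like $1/t$, so (11) allows a power growth whose exponent is large for a large pulse. We exclude this growth by two different energies, used before and after a time of order $\kappa^{-2/3}$.

**Late times.** We add a term taken from the second variation of the inviscid Hamiltonian. For $J=\int U|V_x|^2dx$, equation (10) and the equation for $U$ give
$$
\frac12\frac{dJ}{dt}=-\frac\kappa2\int U_x|V|^2+\int\big(\chi U_{xx}-\tfrac12UU_x\big)|V_x|^2-\int\big(\chi U+\tfrac32U_x\big)|V_{xx}|^2 .
$$
After division by $\kappa$, the first term cancels the right side of (11). We also have
$$
\frac12\frac d{dt}\|V_x\|^2+\chi\|V_{xx}\|^2=-\frac12\int U_x|V_x|^2dx.
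$$
Let
$$
E_2=\|V\|^2+\beta t\|V_x\|^2+J/\kappa,\qquad \beta=\frac{\chi}{2(1+C_0)}.
$$
For $t\ge1$ it follows from (9) that
$$
\frac12\frac{dE_2}{dt}\le-\frac{3\chi}4\|V_x\|^2-\beta\chi t\|V_{xx}\|^2+\frac{C}{\kappa t^{3/2}}\big(\|V_x\|^2+t\|V_{xx}\|^2\big),
$$
and $|J|/\kappa\le C_0(\kappa t^{3/2})^{-1}\,t\|V_x\|^2$.

Choose a large constant $\Lambda$, independent of $\kappa$, and put $T=(\Lambda/\kappa)^{2/3}$. For $t\ge\max(1,T)$ the energy $E_2$ is equivalent to $\|V\|^2+t\|V_x\|^2$, and
$$
\frac{dE_2}{dt}+\chi\|V_x\|^2\le0. \tag{12}
$$

**Early times.** Here we use a Cole–Hopf weight; a transformation of this type also underlies [14]. Define
$$
\rho=e^{-\mathcal U/(2\chi)},\qquad \mathcal U=\int_{-\infty}^xU(0,x')\,dx'+\int_0^t\big(\chi U_x-U_{xx}-\tfrac12U^2\big)dt'.
$$
Then $\mathcal U_x=U$ and
$$
\rho_t+(U\rho)_x+\chi\rho_{xx}=\rho_t-\chi\rho_{xx}=\frac{U_{xx}}{2\chi}\,\rho .
$$
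Since $\|U_{xx}\|_\infty$ is integrable in time, the maximum principle gives $c\le\rho\le C$. By (9), $|\rho_{xxx}|\le C(1+t)^{-3/2}$, and there is $t_1\ge1$ such that $3|\rho_x|\le\chi\rho$ for $t\ge t_1$.

The weight cannot be applied to the longest waves, on which $\partial_x^{-1}$ is unbounded. Let $k=\kappa^{1/3}$, let $P$ be the Fourier projection onto $|\xi|\le k$, and put $V_1=PV$, $V_2=V-V_1$. Then
$$
\frac12\frac d{dt}\|V_1\|^2+\chi\|V_{1x}\|^2\le\|P(UV_x)\|\,\|V_1\|,
$$
$$
V_{2t}+UV_{2x}+V_{2xxx}-\chi V_{2xx}=r,\qquad r=\kappa\partial_x^{-1}V_2-UV_{1x}+P(UV_x).
$$
Bernstein's inequality, (8) and (9) give
$$
\|P(UV_x)\|\le Ck^{1/2}t^{-1/4}\|V_x\|,\qquad \|UV_{1x}\|\le Ckt^{-1/2}\|V\|,\qquad \|\kappa\partial_x^{-1}V_2\|\le k^2\|V\|.
$$
Multiplying the equation for $V_2$ by $\rho\overline{V_2}$, we find
$$
\frac12\frac d{dt}\int\rho|V_2|^2+\int\big(\chi\rho+\tfrac32\rho_x\big)|V_{2x}|^2=\frac12\int\Big(\frac{U_{xx}}{2\chi}\rho+\rho_{xxx}\Big)|V_2|^2+\operatorname{Re}\int\rho\,\overline{V_2}\,r .
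$$
Thus the energy $E_1=\|V_1\|^2+\int\rho|V_2|^2$, which is equivalent to $\|V\|^2$, satisfies
$$
\frac{dE_1}{dt}+c\|V_x\|^2\le C\big(t^{-3/2}+kt^{-1/2}+k^2\big)E_1,\qquad t\ge t_1. \tag{13}
$$
If $T>t_1$, the integral of the bracket over $[t_1,T]$ is at most $2+2\Lambda^{1/3}+\Lambda^{2/3}$. This bound does not depend on $\kappa$.

**Matching.** Given $t_0$, put $T_0=\max(t_0,t_1,T)$. We pass from $t_0$ to $2T_0$ using (11) on $[0,t_1]$, (13) on $[t_1,T]$ and (11) on $[T_0,2T_0]$, omitting intervals that are not needed. This gives (6) on $[t_0,2T_0]$.

In particular, $t_*\|V_x(t_*)\|^2\le C\|V(t_0)\|^2$ at some time $t_*\in[T_0,2T_0]$. From $t_*$ onward we use (12). Estimate (6) follows, and Proposition 1 gives the first result.

**Theorem 1.** *Let $\chi>0$. Every plane solution of (1) whose initial profile is integrable and belongs to all $H^i(\mathbb R)$ is asymptotically stable in $\mathbb R^3$. There is no restriction on its amplitude, mass or shape.*

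## 5. Stability of monotone and oscillating shock waves.

A Galilean transformation and a scaling reduce the shock to a stationary solution $U=\phi(x)$ with $\phi(\mp\infty)=\pm1$. The viscosity then becomes $\chi=\nu^{-1/2}$, and we assume $\chi\ge1$. In this section a dot denotes differentiation with respect to $\tau=-x$. The profile exists by [5] and satisfies
$$
\ddot\phi+\chi\dot\phi=S,\qquad S=\tfrac12(1-\phi^2),\qquad \dddot\phi+\chi\ddot\phi=-\phi\dot\phi. \tag{14}
$$

When $\phi$ oscillates, the right side of (11) has no sign. We compare $\phi$ with the function
$$
\psi=\phi+\phi S+\dot\phi\,\ddot\phi/\chi .
$$
Differentiating and using (14), we obtain
$$
\chi\dot\psi=S^2+(2\chi^2-\phi)\dot\phi^2.
$$
Provided $\phi<2\chi^2$, the Cauchy–Schwarz inequality gives
$$
(\psi-\phi)^2\le\Big(\phi^2+\frac{\ddot\phi^2}{\chi^2(2\chi^2-\phi)}\Big)\chi\dot\psi. \tag{15}
$$

Let us bound the bracket. The energy $\frac12\dot\phi^2-\frac12\phi+\frac16\phi^3$ decreases from its value at $\phi=-1$, so $\phi>-1$. The formula
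$$
\dot\phi(\tau)=\int_{-\infty}^\tau e^{-\chi(\tau-\tau')}S\,d\tau' \tag{16}
$$
gives $\dot\phi\le1/(2\chi)$.

Put $d=\phi-1$. Every arc with $d>0$, $\dot\phi>0$ starts at $d=0$, and along it
$$
\frac{\partial\dot\phi}{\partial d}=-\chi-\frac{d+d^2/2}{\dot\phi}\le-1-\frac d{\dot\phi}.
$$
The arc therefore lies below the orbit of $\ddot d+\dot d+d=0$ that starts at $(d,\dot d)=(0,\frac12)$. That orbit attains its maximum at $d=\frac12e^{-\pi/(3\sqrt3)}<0.274$. Hence $\phi<1.274$.

On the same arcs $\dot\phi\le1/(2\chi)-\chi d$, which implies $\phi\dot\phi\le1/(2\chi)$. Since $S>-0.312$, formula (16) gives $\dot\phi>-0.312/\chi$, and so $|\phi\dot\phi|<0.4/\chi$ wherever $\dot\phi<0$. Thus $|\phi\dot\phi|\le1/(2\chi)$ everywhere. The last equation in (14) then gives $|\ddot\phi|\le1/(2\chi^2)\le1/2$.

The bracket in (15) is consequently at most
$$
1.274^2+\frac{0.25}{0.726}<1.98 .
$$
So $\psi_x\le0$ and $(\psi-\phi)^2\le1.98\,\chi|\psi_x|$. Integrating by parts, we obtain
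$$
\frac12\int\phi_x|V|^2=-\frac12\int|\psi_x||V|^2-\operatorname{Re}\int(\phi-\psi)\overline VV_x\le0.99\,\chi\|V_x\|^2 .
$$
Identity (11) now gives (6), and we have the second result.

**Theorem 2.** *Every plane shock wave of (1) with $0<u_--u_+\le2\chi^2$ is asymptotically stable in $\mathbb R^3$.*

This covers all monotone shocks, among them the explicit shock of [2], for which $\nu=6/25$. It also covers the oscillating shocks with $1/4<\nu\le1$.

## 6. Stability criterion for shock waves in the dilute mixture.

We turn to the system (3), (4). Put $a=-g'$. Direct differentiation shows that for $0<v\le1$
$$
a>0,\qquad (n+1)a\le vg''\le\big(n+\tfrac43\big)a. \tag{17}
$$
Let $p_->1$ be any pressure behind the shock. Define $v_-$ by $g(v_-)=p_-$, and the speed $s>0$ by $s^2=(p_--1)/(1-v_-)$.

A wave depending on $\theta=t-x/s$ has $\bar{\mathbf u}=(s(1-\bar v),0,0)$ and $\bar p=1+s^2(1-\bar v)$. With dots now denoting $d/d\theta$, its radius satisfies
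$$
R\ddot R+\tfrac32\dot R^2+\mu\dot R/R=-F(v),\qquad F(v)=1+s^2(1-v)-g(v). \tag{18}
$$
The function $F$ is strictly concave on $(0,1]$ and vanishes at $v_-$ and $1$. The state $v=1$ is a saddle.

Along its unstable branch with $v<1$, the energy $\frac92R^3\dot R^2/3-\int_v^1F\,dv'$ is negative and decreases. The potential tends to $+\infty$ as $v\to0$, so this branch converges to $v_-$. It is the shock profile $\bar v(\theta)$.

Let $M(v)=\frac13v^{-1/3}$. Equation (3) can be written as $\Pi_t+G=-p$, where
$$
\Pi=\tfrac\mu3\ln v+M(v)v_t,\qquad G=-g(v)-\tfrac12M'(v)v_t^2 .
$$
We introduce the following functions of $\theta$:
$$
m=M(\bar v),\qquad b=\frac\mu{3\bar v},\qquad B=b-\frac{\dot m}2,\qquad A=a+M'\ddot{\bar v}+\tfrac12M''\dot{\bar v}^2=a-\frac{\ddot{\bar R}}{3\bar R^2}. \tag{19}
$$

Write $v=\bar v+w$ and $\mathbf u=\bar{\mathbf u}+\mathbf u_s+\nabla\Psi$. Here $\mathbf u_s$ is the divergence-free part of the initial velocity perturbation, which is constant in time, and $\Psi_t=\bar p-p$. Put
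$$
h=\Psi-(\Pi-\bar\Pi)+\dot mw.
$$
This variable is the counterpart, with bubble inertia, of the effective velocity used for one-dimensional gas shocks [15, 16]. The system becomes
$$
w_t=\Delta\Psi,\qquad h_t=Aw+N_1,\qquad \Psi=h+bw+mw_t+N_2. \tag{20}
$$
The terms $N_1,N_2$ are smooth functions of $(\theta,w,w_t)$ of order $w^2+w_t^2$, and $N_2=(M(v)-m)w_t+O(w^2)$.

Let $X$ be the space of pairs $(w,h)$ with $w,h\in L^2\cap L^\infty$ and $w\in\dot H^{-1}$. The last equation in (20) reads
$$
\Psi-M(v)\Delta\Psi=h+bw+O(w^2).
$$
By the Lax–Milgram theorem for $M^{-1}-\Delta$, it determines $\Psi\in H^2\subset L^\infty$. It then gives $w_t\in L^2\cap L^\infty\cap\dot H^{-1}$. Thus (20) is an ordinary differential equation with a smooth right side near the origin of $X$.

Since $L^{6/5}(\mathbb R^3)\subset\dot H^{-1}$, the initial norm in $X$ is at most $C\delta$, where now
$$
\delta=\|v_0-\bar v\|_{L^{6/5}\cap L^\infty}+\|\mathbf u_0-\bar{\mathbf u}\|_{L^{6/5}}+\|\operatorname{div}(\mathbf u_0-\bar{\mathbf u})\|_{L^2\cap L^\infty}. \tag{21}
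$$
No zero-mass condition is needed. An $\dot H^{-1}$ energy is used in the same way by Huang and Xu [17] for weak Navier–Stokes–Fourier shocks.

Our criterion is the following. Suppose that $\inf B>0$ and that there is a Lipschitz function $\gamma(\theta)$, bounded above and below by positive constants, such that
$$
(A-\gamma)^2\le B\dot\gamma\quad\text{almost everywhere}. \tag{22}
$$
No sign or monotonicity of $A$ is required.

Assume that $\|(w,h)\|_X\le\delta_1$ with $\delta_1$ small. Put $e=\frac12(h^2/\gamma+mw^2)$ and $\eta=h/\gamma$. From (20),
$$
e_t=w\Psi-\big[\tfrac12\dot\gamma\eta^2-(A-\gamma)\eta w+Bw^2\big]+\eta N_1-wN_2 .
$$
By (22) the bracket is at least $\frac12Bw^2$. Hence
$$
e_t\le w\Psi-cw^2+C\delta_1(w^2+w_t^2). \tag{23}
$$
From (20) we also get
$$
\frac12\frac d{dt}\|w\|_{\dot H^{-1}}^2=-\int w\Psi,\qquad \frac d{dt}\int wh\le-\|\nabla\Psi\|^2-c\|w_t\|^2+C\|w\|^2 .
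$$
Fix a small $\beta>0$, and then take $\delta_1$ small. The energy
$$
E=\tfrac12\|w\|_{\dot H^{-1}}^2+\int(e+\beta wh)
$$
is equivalent to $\|w\|_{\dot H^{-1}}^2+\|w\|^2+\|h\|^2$ and satisfies
$$
\frac{dE}{dt}+cD\le0,\qquad D=\|w\|^2+\|w_t\|^2+\|\nabla\Psi\|^2. \tag{24}
$$
By Agmon's inequality,
$$
\|\Psi\|_\infty^2\le C\|\nabla\Psi\|\|\Delta\Psi\|\le CD\le CE\le C\delta^2 .
$$

The bound in $L^\infty$ is obtained separately at each point. Equations (20) give
$$
(mwh)_t\le-\tfrac12h^2+C(w^2+\Psi^2)+C\delta_1(w^2+w_t^2),\qquad w_t^2\le C(w^2+h^2+\Psi^2).
$$
Together with (23), this shows that $\tilde e=e+\beta mwh$, which is equivalent to $w^2+h^2$, obeys
$$
\tilde e_t+c\tilde e\le C\|\Psi\|_\infty^2\le CD. \tag{25}
$$
Hence $\|(w,h)\|_X\le C\delta$. For $C\delta<\delta_1$ the assumed bound is never reached, and the solution is global.

Finally, differentiating the last equation of (20) in time gives $\Psi_t-M(v)\Delta\Psi_t=O(|w|+|w_t|)$. So $\|\Psi_t\|_{H^2}^2\le CD$ and $|dD/dt|\le CD$. As $D$ is integrable by (24), it tends to zero. Then (25) gives $w\to0$ in $L^\infty$.

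**Proposition 2.** *Let the criterion (22) hold and let the quantity (21) be sufficiently small. Then (3), (4) has a unique global solution with $(w,h)\in C^1([0,\infty);X)$. The quantity*
$$
\|v-\bar v\|_{L^2\cap L^\infty}+\|p-\bar p\|_{H^2}+\|\mathbf u-\bar{\mathbf u}-\mathbf u_s\|_{H^1}
$$
*is at most $C\delta$ for all $t\ge0$ and tends to zero as $t\to\infty$.*

## 7. Stability of shock waves of arbitrary strength.

Let us verify the criterion. We omit the bars and put $q=-\dot R/R$ and $j=R^2q$. Equations (18) and (19) become
$$
\dot v=-3vq,\qquad R^2\dot q=F-\mu q+\tfrac52R^2q^2, \tag{26}
$$
$$
B=\frac{2\mu-j}{6v},\qquad A=\Gamma(v)-\frac{q(2\mu-3j)}{6v},\qquad \Gamma=a+\frac F{3v}.
$$
When $\Gamma$ is differentiated along the profile, the terms in $v^{-1/3}$ cancel and we obtain
$$
\dot\Gamma=\frac qv\Big[1+s^2+(3n-1)(n+1)(1+\sigma)v^{-n}\Big].
$$

Suppose that on some interval of $\theta$
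$$
v_-\le v\le1,\qquad 0\le\mu q\le3F,\qquad j\le\tfrac{10}9\mu. \tag{27}
$$
Then $B\ge c$, $(2\mu-3j)^2\le2\mu(2\mu-j)$ and $F\le s^2$. Therefore
$$
(A-\Gamma)^2\le B\,\frac qv\,\frac{\mu q}3\le B\,\frac qv\,F\le B\dot\Gamma ,
$$
and $\gamma=\Gamma$ satisfies (22) on that interval.

Define
$$
\mu_*^2=\max_{v_-\le v\le1}K(v),\qquad K=R^2(10F+12vF'). \tag{28}
$$

**The case $\mu\ge\mu_*$.** Consider the region $v_-\le v\le1$, $0\le q\le2F/\mu$. On its lower boundary $\dot q\ge0$. On its upper boundary (26) gives
$$
R^2\frac d{d\theta}\Big(q-\frac{2F}\mu\Big)=\frac F{\mu^2}(K-\mu^2)\le0 .
$$
So the region is forward invariant. The profile starts inside it, because $\mu q/F\to\mu/(\mu+\omega)$ as $\theta\to-\infty$, where $\omega>0$ is the unstable exponent of the saddle.

At the maximum of $R^2F$ we have $vF'=-\frac23F$, and hence $K=2R^2F$. It follows that $j\le2R^2F/\mu\le\mu$ along the whole profile. Thus the profile is monotone, (27) holds everywhere, and the criterion is satisfied.

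**The case of $\mu$ slightly below $\mu_*$.** Put $d=v-v_-$. The equilibrium $(d,q)=(0,0)$ of (26) is linearly stable. So there is a positive definite quadratic form $L(d,q)$ with $\dot L\le-(d^2+q^2)$ near the equilibrium, for all $\mu$ near $\mu_*$.

There $B\ge c$ and $A=a(v_-)+O(|d|+|q|)$. For a large constant $\Lambda$, the function $\gamma_1=a(v_-)-\Lambda L$ therefore satisfies (22) in a sufficiently small invariant ellipse $L\le\ell$.

For $\mu=\mu_*$ the profile satisfies $0<q\le Cd$ and $\Gamma\le a(v_-)-cd$. At a sufficiently large $\theta_0$ it is inside the ellipse and $\Gamma<\gamma_1$. For $\theta\le\theta_0$ the inequalities (27) are strict, and $\mu q/F$ has a limit in $(0,1)$ at $-\infty$. Since the unstable manifold depends continuously on $\mu$, all these properties on $(-\infty,\theta_0]$ persist for $\mu$ near $\mu_*$.

For such $\mu$ take $\gamma=\Gamma$ for $\theta\le\theta_0$, and continue $\gamma$ as the solution of $B\dot\gamma=(A-\gamma)^2$. This solution is nondecreasing, and by comparison it stays below $\gamma_1$. The criterion is again satisfied.

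**The size of $\mu_*$.** By convexity $s^2>a(1)$. Using (17), we find
$$
vF'\le v\int_v^1g''dv'\le\big(n+\tfrac43\big)(g-1). \tag{29}
$$
On $[v_-,1]$ we have $g\ge1$, $F\ge0$ and $F+g-1=s^2(1-v)\le p_--1$. Hence
$$
\mu_*^2\le(12n+16)(p_--1).
$$

For moderate compression, $\mu_*$ has an exact meaning. By (17) and (29),
$$
RK'=\tfrac{20}3F+30vF'-12v^2g''\le\tfrac{20}3F-30s^2v+(18-12n)va\le s^2\Big[\tfrac{62}3(1-v)-24v\Big].
$$
In the last step we used $va\le s^2[v+(n+\frac43)(1-v)]$ and $n\ge1$. The right side is negative for $v\ge1/2$.

So if $v_-\ge1/2$, then $\mu_*^2=K(v_-)=12R_-^2v_-F'(v_-)$. The characteristic equation of (26) at $v_-$ is
$$
R_-^2\lambda^2+\mu\lambda+3v_-F'(v_-)=0.
$$
Its roots are nonreal exactly when $\mu<\mu_*$, and then the profile oscillates. We have proved the third result.

**Theorem 3.** *Let $n\ge1$ and $\sigma\ge0$, and let $p_->1$ be arbitrary. There is $\mu_0<\mu_*$, with $\mu_*$ given by (28), such that for every $\mu>\mu_0$ the plane shock of (3), (4) is asymptotically stable in $\mathbb R^3$ in the sense of Proposition 2. In particular, it is stable whenever*
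$$
\mu^2\ge(12n+16)(p_--1).
$$
*If $v_-\ge1/2$, the range $\mu>\mu_0$ contains all monotone shocks, as well as the oscillating shocks with $\mu_0<\mu<\mu_*$.*

## 8. Conclusion

The transverse stability established in [2] was linear and concerned the inviscid soliton. We have proved nonlinear asymptotic stability for the viscous equation (1) in the whole three-dimensional space, without adding transverse viscosity. It holds for every smooth plane pulse at every $\chi>0$, and for all shocks with $u_--u_+\le2\chi^2$. For the dilute mixture we have proved stability of shocks of arbitrary strength under an explicit condition on the viscosity, with no long-wave approximation.

All three theorems concern small perturbations. The admissible size depends on the wave and is not shown to be uniform as the viscosity tends to zero. Shocks of (1) with $\nu>1$, shocks of the dilute mixture with $\mu\le\mu_0$, and the system (2) with $\varepsilon>0$ are not covered.

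## References

1. L. van Wijngaarden, Annu. Rev. Fluid Mech. 4 (1972) 369–396.
2. N. A. Kudryashov, D. I. Sinelshchikov, *Equation for three-dimensional nonlinear waves in liquid with gas bubbles*, arXiv:1201.4583.
3. J. C. Alexander, R. L. Pego, R. L. Sachs, Phys. Lett. A 226 (1997) 187–192.
4. T. Mizumachi, *Stability of line solitons for the KP-II equation in $\mathbb R^2$*, Mem. Amer. Math. Soc. 238 (2015), no. 1125.
5. J. L. Bona, M. E. Schonbek, Proc. Roy. Soc. Edinburgh A 101 (1985) 207–226.
6. R. L. Pego, Trans. Amer. Math. Soc. 291 (1985) 353–361.
7. B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, *Asymptotic stability of sharp fronts: analysis and rigorous computation*, arXiv:2112.04700.
8. G. Chen, N. Eun, M.-J. Kang, Y. Shen, *Uniform stability of oscillatory shocks for KdV-Burgers equation*, arXiv:2602.22652.
9. S. V. Rajopadhye, *Propagation of bores. II. Three-dimensional theory*, Nonlinear Anal. 27 (1996).
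10. B. Kojok, Adv. Differential Equations 15 (2010) 99–136.
11. G. Chen, H. Ravichandar, Y. Shen, *The $L^2$ contraction of solutions with large perturbation in multiple space dimensions from the oscillatory dispersive planar shock*, arXiv:2607.27118.
12. J. C. Bronski, O. Clifton, V. M. Hur, *Global asymptotic stability of KdV–Burgers fronts in a weakly two-dimensional model*, arXiv:2609.05697.
13. R. E. Caflisch, M. J. Miksis, G. C. Papanicolaou, L. Ting, J. Fluid Mech. 153 (1985) 259–273.
14. C. J. Amick, J. L. Bona, M. E. Schonbek, *Decay of solutions of some nonlinear wave equations*, J. Differential Equations 81 (1989) 1–49.
15. A. Vasseur, L. Yao, Commun. Math. Sci. 14 (2016) 2215–2228.
16. L. He, F. Huang, *Nonlinear stability of large amplitude viscous shock wave for general viscous gas*, arXiv:1910.08939.
17. F. Huang, L. Xu, *Nonlinear stability of planar shock waves for the Navier–Stokes–Fourier equations in $\mathbb R^3$*, arXiv:2611.11383.
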